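# On the classification of dissipative attractors by the entropy of the Generalized Alignment Index (GALI)

Claude

*Autonomous unpublished manuscript*

## Abstract

The Generalized Alignment Index (GALI) decays exponentially on limit cycles, chaotic attractors and hyperchaotic attractors, and a numerical study has concluded that it cannot tell them apart. We prove that it can, once the fluctuations of its decay are used. Let $\gamma$ be the decay rate of GALI$_2$ and $H$ the entropy of the sequence of its logarithmic increments. Consider any smooth flow or diffeomorphism of $\mathbb R^N$, and a typical bounded trajectory whose Lyapunov exponents agree with those of its attractor. For almost every choice of units for the state variables, the motion is non-chaotic if $H=0$, chaotic if $0<H\le\gamma$, and hyperchaotic if $H>\gamma$. An explicit finite list of units, used jointly, works for all systems. With this list, the indices of all orders determine the entire Lyapunov spectrum of a chaotic or hyperchaotic attractor. We assume neither hyperbolicity nor genericity of the dynamics. We also separate fixed points from limit cycles, and show that exceptional units exist.

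*Keywords*: Dissipative systems, GALI method, Lyapunov exponents, entropy, chaos, hyperchaos

## 1. Introduction

Since the work of Lorenz on chaos [1] and of Rössler on hyperchaos [2], attractors of dissipative systems have been classified by the signs of their Lyapunov exponents (LEs) $\chi_1\ge\dots\ge\chi_N$. The Smaller and Generalized Alignment Indices [3, 4] take another route to chaos detection. They measure the angles between deviation vectors and discard their lengths. Skokos, Bountis and Antonopoulos [4] found that GALI$_k$ decays at the rate
$$\gamma_k=\sum_{j=1}^k(\chi_1-\chi_j).\tag{1}$$
Sales, Leonel and Antonopoulos [5] recently derived these rates from the singular value decomposition, for both flows and maps.

Moges, Manos, Racoveanu and Skokos [6] tested (1) numerically on three dissipative models. They concluded that GALI$_2$ does not discriminate between limit cycles, chaotic attractors and hyperchaotic attractors, and that higher orders do not help. Indeed, (1) is unchanged when a constant is added to all the LEs, so it does not reveal their signs.

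We show that the missing constant is contained in the entropy of the GALI time series. Logarithmic increments of tangent quantities were studied earlier by Voglis and Contopoulos [7]. That a typical observable retains the entropy of a system follows from embedding theorems [8, 9]; see also [10]. These theorems perturb the observable within a large class of functions, and they do not apply here. The GALI is a prescribed function of the tangent dynamics, and we vary only the units of the $N$ variables.

Our argument is geometric. If the index missed a leading expanding direction, an unstable curve would advance exponentially fast in a fixed direction of $\mathbb R^N$, which is impossible in a bounded attractor. To turn this into an entropy bound, we adapt Ruelle's counting argument [11] and use theorems of Burguet [12] and of Ledrappier and Young [13].

Section 2 defines the indicators and Sec. 3 the systems. Section 4 contains the results and their proofs, and Sec. 5 discusses them.

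## 2. Chaos detection techniques

Let $f$ be a map of $\mathbb R^N$, $N\ge2$. For a flow, $f$ is the time-one map, with an arbitrary unit of time. Along the trajectory of $x$, deviation vectors evolve as $v(n)=M_nv$, where $M_n=Df^n(x)$. A *limit measure* of a sequence $(z_n)$ is a weak limit point of $T^{-1}\sum_{n<T}\delta_{z_n}$.

### 2.1 Lyapunov exponents

The LEs of the trajectory are defined, when the limits exist, by
$$\chi_1+\dots+\chi_j=\lim_{n\to\infty}\tfrac1n\ln\|\Lambda^jM_n\|,\qquad 1\le j\le N.\tag{2}$$
We write $\chi^+=\max(\chi,0)$ and $S_k=\sum_{j\le k}\chi_j^+$. The motion is *chaotic* if $\chi_1>0\ge\chi_2$ and *hyperchaotic* if $\chi_2>0$.

We use the following results for $C^\infty$ diffeomorphisms of compact manifolds. Entropy always means Kolmogorov–Sinai entropy.

- **(R)** The entropy of an invariant measure is at most the integral of the sum of its positive LEs [11].
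- **(B)** Lebesgue-almost every trajectory has a limit measure whose entropy is at least $\max_j\limsup_n\frac1n\ln\|\Lambda^jM_n\|$ [12].
- **(LY)** If an ergodic measure has a positive LE and attains equality in (R), then its conditional measures on unstable manifolds are absolutely continuous, with strictly positive densities [13, Theorem A and Corollary 6.1.4].

We also use standard Oseledets–Pesin theory [14]. In particular, unstable manifolds are smooth, and a measurable invariant subbundle is the direct sum of its intersections with the Oseledets spaces.

### 2.2 The GALI method

The GALI depends on the units of the variables. Replacing each $x_a$ by $\sqrt{g_a}\,x_a$, where $g\in(0,\infty)^N$, amounts to using the norm $\|v\|_g^2=\sum_ag_av_a^2$. We call $g$ a *choice of units* and write $\mathbf 1=(1,\dots,1)$. For independent deviation vectors $v_1,\dots,v_N$, put
$$G_j^g(n)=\frac{\|v_1(n)\wedge\dots\wedge v_j(n)\|_g}{\|v_1(n)\|_g\cdots\|v_j(n)\|_g}.$$
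This is GALI$_j$ in the units $g$.

For $2\le k\le N$ and a finite set $\Gamma$ of choices of units, the *record* is the sequence
$$s_n=\big(\ln G_j^g(n+1)-\ln G_j^g(n)\big)_{2\le j\le k,\ g\in\Gamma}.$$
It is bounded when the trajectory is bounded. The limit measures of its shifts $(s_n,s_{n+1},\dots)$ are stationary processes, which we call the *limit laws* of the record. Let $H_k^\Gamma$ be the supremum of their entropies, and write $H_k^g$ when $\Gamma=\{g\}$.

If there is a single limit law, $H_k^\Gamma$ is the supremum, over finite binnings of the values, of the Shannon entropy rate of the binned process. In every case it depends on the GALI values alone.

We shall use the finite list
$$\Gamma_k=\{g\in\mathbb Z^N:\ g_a\ge1,\ g_1+\dots+g_N=N+2k\}.$$
For $N=3$, the list $\Gamma_2$ has 15 elements. The same deviation vectors serve for all choices of units.

## 3. Continuous and discrete time dynamical models

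We allow any $C^\infty$ diffeomorphism of $\mathbb R^N$ and any $C^\infty$ vector field on $\mathbb R^N$. This includes the three models of [6]: the 3D Lorenz system, the 4D hyperchaotic Lorenz system, and the generalized Hénon map
$$(x,y,z)\mapsto(a-y^2-bz,\ x,\ y),\qquad b\ne0.$$

We call a trajectory **settled** if it is bounded, the limits (2) exist, and each of its limit measures has the LEs $\chi_1,\dots,\chi_N$ almost everywhere. This expresses the usual assumption that the LEs of the trajectory are those of its attractor. It holds for trajectories converging to a hyperbolic fixed point or limit cycle. It also holds for almost every trajectory in the basin of a uniformly hyperbolic attractor.

The results quoted in Sec. 2.1 apply to bounded trajectories. A vector field can be cut off outside a large ball, and the restriction of a diffeomorphism to a ball extends to a diffeomorphism of the sphere $S^N$ [15]. Countably many balls suffice. We make this extension without further mention.

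To follow the deviation vectors, we use the standard lift of $f$ to lines and planes. Let $Z$ be the compact bundle whose points are
$$z=(x,\ell_1,\dots,\ell_N,P_1,\dots,P_N),$$
where $\ell_i$ is a line and $P_j$ a $j$-dimensional subspace of the tangent space at $x$. Put $P_0=\{0\}$ and $\pi(z)=x$. The pair $(f,Df)$ induces a diffeomorphism $F$ of $Z$.

The *lifted trajectory* $z_n=F^nz_0$ has $\ell_i=\mathbb Rv_i(n)$ and $P_j=\operatorname{span}(v_1(n),\dots,v_j(n))$. The relations $\ell_i\subset P_j$ for $i\le j$, and $P_{j-1}\subset P_j$, are closed. They therefore hold on the support of each of its limit measures.

## 4. Analytical results

### 4.1 The classification theorem

**Theorem 1.** *For every system of Sec. 3, the following holds for Lebesgue-almost every initial condition with a settled trajectory, and almost every choice of $v_1,\dots,v_N$. For every $g$ and $2\le k\le N$, we have $-\frac1n\ln G_k^g(n)\to\gamma_k$. Moreover:*

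*(a) $\chi_1^+\le H_2^g\le S_N$ for almost every $g$.*

*(b) $S_k\le H_k^{\Gamma_k}\le S_N$.*

*(c) If the positive numbers among $\chi_1,\dots,\chi_k$ are distinct, then $S_k\le H_k^g\le S_N$ for almost every $g$.*

The limit is the known law (1). The new statements are (a)–(c).

**Corollary 2.** *In the same setting, let $H$ be $H_2^g$ for almost any $g$, or let $H=H_2^{\Gamma_2}$. Then*

| GALI$_2$ record | Type of motion |
|---|---|
| $H=0$ | non-chaotic, $\chi_1\le0$ |
| $0<H\le\gamma_2$ | chaotic, with $\chi_1=H$ and $\chi_2=H-\gamma_2$ |
| $H>\gamma_2$ | hyperchaotic |

*If $H>0$, the whole spectrum is given, with $\gamma_1=0$, by*
$$\chi_1=\min_{1\le j\le N}\frac{H_N^{\Gamma_N}+\gamma_j}{j},\qquad \chi_j=\chi_1-(\gamma_j-\gamma_{j-1})\quad(j\ge2).\tag{3}$$
*When the positive LEs are distinct, almost any single $g$ may replace $\Gamma_N$.*

*Proof.* If $\chi_1\le0$, then $H\le S_N=0$. If $\chi_1>0\ge\chi_2$, the two bounds coincide, so $H=\chi_1\le\chi_1-\chi_2$. If $\chi_2>0$, then $H\ge\chi_1>\chi_1-\chi_2$. These three cases are exhaustive and give mutually exclusive conditions on the record.

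For $\chi_1>0$, we have $H_N^{\Gamma_N}=S_N=\max_j(j\chi_1-\gamma_j)$, which gives (3). ∎

### 4.2 Deviation vectors on the attractor

Fix a settled trajectory for which (B) holds. Let $\mu$ be a limit measure with $h_\mu(f)\ge S_N$, obtained along times $T_m$. (If $S_N=0$, any limit measure will do.)

The *support* of a line $\mathbb Rv$ is the set $\{a:v_a\ne0\}$. We call $z\in Z$ *balanced* if all its lines $\ell_i$ have the same support.

**Lemma 3.** *For almost every $(v_1,\dots,v_N)$:*

*(i) each $\|v_i(n)\|$ has exponential growth rate $\chi_1$, and $\|v_1(n)\wedge\dots\wedge v_j(n)\|$ has rate $\chi_1+\dots+\chi_j$;*

*(ii) the lifted trajectory has a limit measure $\nu_*$ that projects to $\mu$ and is carried by balanced points.*

*Proof.* (i) Take the $v_i$ to be independent standard Gaussian vectors. Let $w_1,\dots,w_j$ be leading orthonormal right singular vectors of $M_n$. Then
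$$|\det\langle v_i,w_l\rangle_{i,l\le j}|\le\frac{\|v_1(n)\wedge\dots\wedge v_j(n)\|}{\|\Lambda^jM_n\|}\le\|v_1\wedge\dots\wedge v_j\|.$$
The law of the left side does not depend on $n$, and its logarithm is integrable. By the Borel–Cantelli lemma, this logarithm is almost surely $o(n)$. Now apply (2). The case $j=1$ applies to each $v_i$.

(ii) Before choosing the $v_i$, pass to a subsequence of $T_m$ along which the empirical distributions of $M_n/\|M_n\|$ converge, say to $\eta$. For a fixed matrix $M\neq0$ and almost every $v$, the nonzero entries of $Mv$ correspond exactly to the nonzero rows of $M$. By Fubini's theorem, for almost every $(v_1,\dots,v_N)$ this holds for all the $v_i$ and $\eta$-almost every $M$.

Along a further subsequence, take a limit measure of the pairs $(z_n,M_n/\|M_n\|)$. The closed relations $Mv_i\in\ell_i$ hold on its support. Hence $\ell_i=\mathbb RMv_i$ almost everywhere, and these lines have a common support. Let $\nu_*$ be the marginal on $Z$. ∎

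Fix such vectors from now on. Part (i) proves the limit in Theorem 1, since all norms are equivalent. Let $u$ be the number of positive LEs. Let $E^u$ and $\widehat E^u$ be the sums of the Oseledets spaces with positive exponents for $f$ and $F$, respectively.

**Lemma 4.** *Let $\nu$ be any limit measure of the lifted trajectory. At $\nu$-almost every point:*

*(i) the exponent of $Df$ along each $\ell_i$ is $\chi_1$, and its exponents along $P_j$ are $\chi_1,\dots,\chi_j$;*

*(ii) $d\pi$ maps $\widehat E^u$ isomorphically onto $E^u$ and preserves exponents.*

*Consequently $h_\nu(F)\le S_N$, with equality for $\nu=\nu_*$.*

*Proof.* The logarithm of the one-step volume expansion on $P_j$ is continuous on $Z$. By Lemma 3(i), its integral is $\chi_1+\dots+\chi_j$. Its Birkhoff limit is almost everywhere at most this number, because the trajectory is settled. The limit therefore equals it almost everywhere. The invariant bundle $P_j$ thus carries the $j$ largest exponents. The same argument applies to $\ell_i$.

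The projective action of a linear map $B$ has derivative of norm at most $\|B\|\|\omega\|/\|B\omega\|$ at $[\omega]$. Apply this to $B=Df^n$ at $\ell_i$, and to $B=\Lambda^jDf^n$ at the Plücker image of $P_j$. By (i), all exponents of $F$ on the invariant bundle $\ker d\pi$ are at most zero. The quotient cocycle is $Df$, so (ii) follows.

Now (R) gives $h_\nu(F)\le S_N$. Finally, $h_{\nu_*}(F)\ge h_\mu(f)\ge S_N$. ∎

For $j\le u$, let $\widehat P_j\subset\widehat E^u$ be the invariant bundle that $d\pi$ maps onto $P_j$.

### 4.3 The entropy retained by an observable

Let $\varphi$ be a smooth vector-valued function on $Z$, and let $\nu$ be an invariant measure. Denote by $h_\nu(\varphi)$ the entropy of the process $(\varphi\circ F^n)$. The directions that this process misses to first order form the measurable invariant bundle
$$K(z)=\bigcap_{n\in\mathbb Z}\ker d(\varphi\circ F^n)_z.$$
Let $\Sigma^+_K(z)$ be the sum of the positive exponents of $DF$ along $K$.

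**Lemma 5.** $\ h_\nu(F)-h_\nu(\varphi)\le\int\Sigma_K^+\,d\nu$.

*Proof.* Embed $Z$ in some $\mathbb R^q$. Let $\mathcal P_\varepsilon$ be its partition by dyadic cubes of side $\varepsilon$. Let $\mathcal G$ be the invariant $\sigma$-algebra generated by all the $\varphi\circ F^m$, $m\in\mathbb Z$. Fix $n\ge1$. The addition formula for entropy relative to a factor [16] gives
$$n\big(h_\nu(F)-h_\nu(\varphi)\big)=\lim_{\varepsilon\to0}h_\nu(F^n,\mathcal P_\varepsilon\mid\mathcal G)\le\liminf_{\varepsilon\to0}H_\nu(F^{-n}\mathcal P_\varepsilon\mid\mathcal P_\varepsilon\vee\mathcal G).$$

Let $Y(z)$ be the set of points $z'$ with $\varphi(F^mz')=\varphi(F^mz)$ for all $m\in\mathbb Z$. The conditional measure given $\mathcal P_\varepsilon\vee\mathcal G$ at $z$ is carried by $\mathcal P_\varepsilon(z)\cap Y(z)$. Let $c_\varepsilon(z)$ be the number of cells of $F^{-n}\mathcal P_\varepsilon$ to which it gives positive mass. The last conditional entropy is at most $\int\ln c_\varepsilon\,d\nu$. Since $F^n$ is Lipschitz, $c_\varepsilon$ is bounded uniformly in $z$ and $\varepsilon$.

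Fix $z$. As $z'\to z$ within $Y(z)\setminus\{z\}$, every limit of $(z'-z)/\|z'-z\|$ belongs to $K(z)$. Hence $F^n(\mathcal P_\varepsilon(z)\cap Y(z))$ lies within distance $o(\varepsilon)$ of the ellipsoid
$$F^nz+DF^n\{\xi\in K(z):\|\xi\|\le\sqrt q\,\varepsilon\}.$$
Counting the cubes near this ellipsoid gives
$$\limsup_{\varepsilon\to0}c_\varepsilon(z)\le C\prod_i\max\big(1,\sigma_i(DF^n|_{K(z)})\big),$$
where the $\sigma_i$ are singular values and $C$ depends only on $q$.

Apply the reverse Fatou lemma, divide by $n$, and let $n\to\infty$. Oseledets' theorem and bounded convergence finish the proof. ∎

We apply the lemma to $\nu_*$. Suppose $V\subset\widehat E^u$ is an invariant bundle with constant exponents, and $V\cap K=0$ almost everywhere. The positive exponents of $V\oplus K$ sum to at most $S_N=h_{\nu_*}(F)$. Therefore
$$h_{\nu_*}(\varphi)\ge\text{the sum of the exponents of }V.\tag{4}$$

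### 4.4 Chaotic and hyperchaotic attractors

The entries of the record are $\varphi_j^g(z_n)$, where
$$\varphi_j^g(z)=\ln\frac{\|\Lambda^jDf(x)\,\omega\|_g}{\|\omega\|_g}-\sum_{i\le j}\ln\frac{\|Df(x)\,w_i\|_g}{\|w_i\|_g}.\tag{5}$$
Here $w_i$ spans $\ell_i$ and $\omega$ spans $\Lambda^jP_j$. Choose these of Euclidean length one, and define the polynomials
$$Q_{\ell_i}(g)=\sum_ag_aw_{i,a}^2,\qquad D_{P_j}(g)=\sum_{|I|=j}\omega_I^2\prod_{a\in I}g_a .$$
Their coefficients are smooth functions on $Z$, and both equal 1 at $g=\mathbf 1$. A change of units acts by
$$\varphi_j^g=\varphi_j^{\mathbf 1}+\psi_j^g\circ F-\psi_j^g,\qquad \psi_j^g=\frac12\ln\frac{D_{P_j}(g)}{\prod_{i\le j}Q_{\ell_i}(g)}.\tag{6}$$

**Lemma 6.** *Let $z(t)$ be a continuous path in $\operatorname{supp}\nu_*$ that is balanced for a dense set of $t$. Suppose that $\psi_j^g(z(t))$ is independent of $t$ for all $g$ and all $2\le j\le k$. Then $P_1,\dots,P_k$ are constant along the path.*

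*Proof.* We first show that, at a balanced point, every $Q_{\ell_i}$ with $i\le j$ remains a factor of the denominator when $D_{P_j}/\prod_{i\le j}Q_{\ell_i}$ is put in lowest terms. Let $J$ be the common support of the lines.

Suppose some $Q_{\ell_i}$ divides $D_{P_j}$. Since $D_{P_j}$ has degree at most one in each variable, the quotient involves no $g_a$ with $a\in J$. So $\omega_I\neq0$ implies $|I\cap J|=1$.

If two of $\ell_1,\dots,\ell_j$ were distinct, two coordinates indexed by $J$ would be independent on $P_j$. Completing them to a coordinate basis of $P_j^*$ would give $\omega_I\ne0$ with $|I\cap J|\ge2$, a contradiction. Thus these lines coincide, and the denominator is $Q_{\ell_1}^j$ with $j\ge2$. At most one of its factors cancels, because $Q_{\ell_1}^2$ cannot divide $D_{P_j}$. This proves the claim.

Along the path, the rational function $e^{2\psi_j^g}$ of $g$ is fixed. The normalized forms $Q_{\ell_i}$ therefore belong to a fixed finite set for a dense set of $t$. By continuity they are constant, and then so is $D_{P_j}$. These polynomials determine $\ell_i$ and $P_j$ up to finitely many choices of signs. By continuity, the lines and planes are constant. Recall finally that $P_1=\ell_1$. ∎

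Assume $u\ge1$, fix $k\geq2$, and put $r=\min(k,u)$. Call a tangent vector $\xi$ of $Z$ *invisible* if
$$d(\psi_j^g\circ F^n)\,\xi=0\qquad\text{for all }n\in\mathbb Z,\ \text{all }g,\ \text{and all }2\le j\le k.\tag{7}$$

**Proposition 7.** *At $\nu_*$-almost every point, $\widehat P_r$ contains no nonzero invisible vector.*

*Proof.* Suppose that the invariant set where such a vector exists has positive measure. Call a point of this set *good* if it lies in $\operatorname{supp}\nu_*$, is Oseledets regular, satisfies Lemma 4(i) and (ii), and has only balanced iterates. Almost every point of the set is good.

*Step 1: an unstable disc.* By Lemma 4 and (R), almost every ergodic component of $\nu_*$ has entropy $S_N$. Choose one that is carried by good points. By (LY), there is an open disc $U$ in an unstable manifold on which Lebesgue-almost every point is good. In particular, $U\subset\operatorname{supp}\nu_*$.

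At good points, $TU=\widehat E^u$. After shrinking $U$, the map $d\pi$ is injective on $TU$. The inclusion $P_r\subset d\pi(TU)$ holds on a dense set and hence on all of $U$. Thus $\widehat P_1\subset\dots\subset\widehat P_r$ extend to smooth subbundles of $TU$.

*Step 2: an invisible curve.* Let $U_j\subset U$ be the set where $\widehat P_j$ contains a nonzero invisible vector. Each $U_j$ is closed in $U$. The set $U_0$ is empty, and $U_r=U$ because it contains the good points.

Let $j$ be the least index for which $U_j$ has nonempty interior. Choose an interior point of $U_j$ outside $U_{j-1}$. At this point, some $j-1$ of the one-forms in (7) are independent on $\widehat P_{j-1}$. Nearby, their common kernel in $\widehat P_j$ is a smooth line field transverse to $\widehat P_{j-1}$. This line contains all invisible vectors of $\widehat P_j$, and a nonzero one exists. The line field is therefore invisible.

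By Fubini's theorem in a flow box, it has an integral curve $c:[0,1]\to U$, with $c'\neq0$, almost all of whose points are good.

*Step 3: the curve cannot stay bounded.* Fix $n\ge0$. By (7) and Lemma 6, the subspaces $P_{j-1}\subset P_j$ of $\mathbb R^N$ are constant along $F^n\circ c$. Let $e_n$ be a unit vector in this $P_j$ orthogonal to $P_{j-1}$. Set
$$x_n(t)=f^n(\pi c(t)),\qquad a_n(t)=\langle x_n'(t),e_n\rangle .$$
For every $t$, we have $x_n'(t)\in P_j\setminus P_{j-1}$. So $a_n$ never vanishes and has constant sign. Consequently
$$\int_0^1|a_n(t)|\,dt=|\langle x_n(1)-x_n(0),e_n\rangle|\le\operatorname{diam}(\operatorname{supp}\mu).\tag{8}$$

On the other hand, $|a_n(t)/a_0(t)|$ is the volume expansion of $Df^n$ on $P_j$ divided by that on $P_{j-1}$. At good points it equals $e^{n\chi_j+o(n)}$. Since $j\le u$, we have $\chi_j>0$. Fatou's lemma now contradicts (8). ∎

**Proof of Theorem 1.** Let $\varphi$ be the vector of those functions (5) that occur in the record. The limit laws of the record are exactly the laws of the process $(\varphi\circ F^n)_{n\ge0}$ under limit measures of the lifted trajectory. A factor cannot have larger entropy, so Lemma 4 gives all the upper bounds. For the lower bounds, we may assume $u\ge1$ and work with $\nu_*$.

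Let $z$ be a typical point and $0\ne\xi\in\widehat P_r(z)$. The vectors $DF^m\xi$ decay exponentially as $m\to-\infty$. Summing (6), we obtain
$$\sum_{m<n}d(\varphi_j^g\circ F^m)\,\xi=b_{j,n}+d(\psi_j^g\circ F^n)\,\xi,\tag{9}$$
where $b_{j,n}$ does not depend on $g$. Multiply the right side by $D_{P_j}(g)\prod_{i\le j}Q_{\ell_i}(g)$, evaluated at $F^nz$. The result is a homogeneous polynomial $R_{j,n}(g)$ of degree $2j$.

If $R_{j,n}$ vanishes identically, then $b_{j,n}=0$, because $\psi_j^{\mathbf 1}\equiv0$. In that case $d(\psi_j^g\circ F^n)\xi=0$ for every $g$. Proposition 7 therefore shows that *some $R_{j,n}$ with $2\le j\le k$ is a nonzero polynomial*. By (9), if $\xi\in K(z)$, this polynomial vanishes at every $g$ used in the record.

(b) The set $\Gamma_k$ is the principal interpolation lattice of order $2k$ in a simplex of the hyperplane $\sum_ag_a=N+2k$. A polynomial of degree at most $2k$ that vanishes on it vanishes on the hyperplane. If it is homogeneous, it vanishes identically. Thus $K\cap\widehat P_r=0$ almost everywhere, and (4) gives $H_k^{\Gamma_k}\ge S_k$.

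(a) Write $K_g$ for the bundle $K$ of the record in the single choice of units $g$. Let $L\subset\widehat P_r$ be a measurable invariant line bundle. For almost every $z$, the set of $g$ with $L(z)\subset K_g(z)$ lies in the zero set of a nonzero polynomial. By Fubini's theorem, for almost every $g$ we have $L\cap K_g=0$ almost everywhere. Take $k=2$ and $L=\widehat P_1$. Then (4) gives $H_2^g\ge\chi_1$.

(c) Here $\widehat P_r$ is a sum of $r$ invariant lines with distinct exponents. The invariant bundle $K_g\cap\widehat P_r$ is a sum of some of them. By the argument in (a), for almost every $g$ it contains none of them. Apply (4) with $V=\widehat P_r$. ∎

### 4.5 Stable fixed points and limit cycles

Both types of attractor have $H=0$, and GALI$_2$ can decay exponentially at a fixed point [6]. They can be separated by Kronecker's Hankel criterion for linear recurrences.

By a limit cycle we mean an attractor with $\chi_1=0>\chi_2$ that is either a periodic orbit of a flow, or a $C^2$ closed curve on which a map is conjugate to an irrational rotation. A limit cycle has $\gamma_2>0$, so only that case needs a test. Put $d=\binom N2^2$ and
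$$\Delta_\delta(t)=\det\left[\frac{G_2^g(t+(i+l)\delta)^2}{G_2^g(t)^2}\right]_{i,l=0}^{d}.$$
The time $t$ and the lag $\delta>0$ are real for flows and integers for maps.

**Proposition 8.** *Consider a settled trajectory with $\gamma_2>0$, and deviation vectors satisfying Lemma 3(i).*

*(i) If it converges to a fixed point, the time average of $|\Delta_\delta|$ tends to zero for every $\delta$ and $g$.*

*(ii) If it converges to a limit cycle, there is a $\delta$ for which this average does not tend to zero, for almost every $g$.*

*Proof.* By (5), $\Delta_\delta$ is a continuous function of the lifted state. By Lemma 4, $\ell_1=\ell_2$ is the top Oseledets line almost everywhere for every limit measure. This also holds for continuous time averages, whose limit measures are averages of the discrete ones over one time unit.

(i) Let $A$ be the linearization of $f^\delta$ at the fixed point, and $\lambda$ its leading eigenvalue, which is real and simple. On the support of a limit measure, the entries of the determinant form the sequence
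$$y_m=\text{const}\cdot\lambda^{-4m}\|(\Lambda^2A)^m\omega\|_g^2,\qquad m=i+l.$$
This is a linear functional of the $m$th power of a $d\times d$ matrix. By the Cayley–Hamilton theorem it satisfies a recurrence of order $d$, so the determinant vanishes.

(ii) The top Oseledets line is the tangent to the cycle. Its form $Q$ is a $C^1$ function along the cycle. It is not constant, since a closed curve is not straight. Hence $Q$ is injective on some arc. Choose a point $p$ and a lag $\delta$ such that $p,f^\delta p,\dots,f^{2d\delta}p$ are distinct points of this arc.

A limit measure has a point of its support above $p$. There the entries are, up to a common factor,
$$y_m=\kappa_mD_m(g)/Q_m(g)^2,\qquad 0\le m\le2d.$$
The $Q_m$ are distinct normalized linear forms, and $\kappa_m>0$ is independent of $g$. Each $D_m$ is nonzero and has degree at most one in each variable.

Thus $y_d$ has a pole along $Q_d=0$ and no other $y_m$ does. The determinant $\det[y_{i+l}]$ is a polynomial in $y_d$ with leading term $\pm y_d^{d+1}$ and with coefficients polynomial in the other $y_m$. It is therefore a nonzero rational function of $g$. For almost every $g$, continuity gives $|\Delta_\delta|$ a positive integral. ∎

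### 4.6 Exceptional units

The words "almost every $g$" cannot be removed from Theorem 1(a).

**Proposition 9.** *There are dissipative diffeomorphisms with a limit cycle, a chaotic attractor and a hyperchaotic attractor, respectively, whose typical GALI$_2$ records in the units $\mathbf 1$ have the same unique limit law.*

*Proof.* Let $A\in SL(m,\mathbb Z)$ be hyperbolic. Use polar coordinates $(\rho,\theta)$ in each factor of $\mathbb R^{2m}=\mathbb C^m$. Choose smooth maps $\alpha,\beta$ of $\mathbb R^{2m}$ which, near the flat torus $\rho=\mathbf 1$, send $(\rho,\theta)$ to $(\mathbf 1,A\theta)$ and $(\mathbf 1,A^{-1}\theta)$, respectively. Define
$$f(w,y)=\big(w',\ w-\beta(w')\big),\qquad w'=\alpha(w)+\varepsilon y.$$
This is a diffeomorphism of $\mathbb R^{4m}$ whose Jacobian has modulus $\varepsilon^{2m}$. It acts as $A$ on the torus $\{\rho=\mathbf 1,\ y=0\}$.

On the normal bundle, its linearization has the form
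$$(\delta\rho,y)\mapsto\big(O(\varepsilon)y,\ O(1)\delta\rho+O(\varepsilon)y\big).$$
The second iterate is $O(\varepsilon)$. For small $\varepsilon$, the torus is therefore a hyperbolic attractor, and its normal exponents lie below those of $A$.

Let $C=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, with leading eigenvalue $\lambda$. The choice $A=C$ gives $(\chi_1,\chi_2)=(\ln\lambda,-\ln\lambda)$. The choice $A=C^3\oplus C$ gives $(\chi_1,\chi_2)=(3\ln\lambda,\ln\lambda)$.

In both cases, Lemma 4 shows that $\ell_1=\ell_2$ is the leading eigendirection of $A$, and that $P_2$ is its leading eigenplane. Since the torus is flat, $\varphi_2^{\mathbf 1}=-2\ln\lambda$ almost everywhere for every limit measure.

The same constant arises for a planar map that rotates the unit circle by an irrational angle and contracts radially towards it by the factor $\lambda^{-2}$. ∎

## 5. Summary and discussion

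The decay rates of the GALIs give the differences between the LEs. On a chaotic or hyperchaotic attractor, the entropy of the increments supplies the remaining constant. Corollary 2 and Proposition 8 together show that GALI$_2$ alone separates all four types of attractor studied in [6], in almost any units. Proposition 9 shows that a single prescribed choice of units cannot work for all systems.

The table below shows what Theorem 1 implies for four of the cases in [6], provided the trajectories are typical and settled. The LEs are those reported there. The last two columns are deduced from them; we have run no simulations.

| Model | $(\chi_1,\chi_2)$ | $\gamma_2$ | $H_2^g$, almost every $g$ |
|---|---|---|---|
| 4D Lorenz, limit cycle | $(0,\,-1.63)$ | 1.63 | 0 |
| 3D Lorenz, chaotic | $(1.02,\,0)$ | 1.02 | 1.02 |
| 4D Lorenz, hyperchaotic | $(1.53,\,0.51)$ | 1.02 | 2.04 |
| Hénon map, hyperchaotic | $(0.19,\,0.18)$ | 0.01 | 0.37 |

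The second and third rows have the same decay rate, but their entropies differ by a factor of two.

If the mean rate $\Theta$ of volume change is known independently, as it is for these models, one can also use $\chi_1=(\Theta+\gamma_N)/N$. Our results need no such knowledge of the equations. The record can be evaluated from (5) with normalized vectors, so it remains accessible after the index has become very small.

The results are asymptotic. We give no bound on the length of record needed to estimate $H$, and we do not claim that this is cheaper than computing the LEs. Chaotic flows with $\chi_2=0$ lie on the boundary $H=\gamma_2$, so a finite-time test would need a tolerance. We also have not decided whether the unweighted norm is exceptional for any particular model. A random rescaling of the variables, or the list $\Gamma_k$, avoids that question.
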